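# Optimal regularity of projective infinity in spherically symmetric Einstein spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how regular the geodesic equations of a spherically symmetric Einstein spacetime can be made when infinity is brought to a finite coordinate distance. Every open embedding into a larger manifold is allowed, and nothing is assumed about the shape of the boundary. For four-dimensional Schwarzschild spacetime, a fractional linear map corrected by a logarithm gives a boundary $\mathbb R\times S^2$ reached by timelike, null and spacelike geodesics. The Thomas symbols diverge logarithmically there, and no embedding makes them diverge more slowly. With nonzero mass and cosmological constant, the optimal regularity in even dimension $n$ is $C^{(n-3)/2}$. In the remaining cases of the Kottler family an analytic boundary exists. The Nariai and Gödel spacetimes have no projective boundary at all, even with Thomas symbols in $L^p$, $p>3n$.

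## I. Introduction

A boundary at infinity is asked to do several things:

(i) It should provide endpoints for escaping particles and light rays.

(ii) Its existence should be a property of the spacetime, and not of a coordinate system.

(iii) The equations of motion should stay as regular as possible on it.

Penrose's conformal boundary [2] meets these demands for light rays, but it does not always exist. The Nariai spacetime is a counterexample [3]. Bini and Esposito [1] proposed to apply fractional linear maps to spherical coordinates instead. They obtained a boundary made of three points and two products of a half-line with a sphere, and they applied the method to the Schwarzschild, Nariai, de Sitter and Gödel spacetimes. Their boundary is defined from the coordinates alone, so that (ii) and (iii) are left open.

These two demands lead to the projective structure of spacetime, that is, its family of unparametrized geodesics [4,5]. Čap and Gover showed that, if this structure extends smoothly to a smooth boundary at infinity, then the inverse square root of the weight-two density $\tau$ defined below blows up like a fixed power of the distance: the compactification has order one for Ricci-flat metrics and order two for nonzero scalar curvature [6,7]. In the asymptotically flat case, a smooth extension requires a vanishing mass aspect [8,9]. With mass, the charts of Refs. [8,9] leave a simple pole in the connection. Ref. [10] derives constraints at de Sitter infinity, assuming a smooth projective compactification.

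All these results start from a manifold with smooth boundary. They do not say how much regularity can be reached when smoothness fails, nor whether an irregular boundary could do better. We answer both questions.

An *extension* of an $n$-dimensional spacetime $(M,g)$ is a smooth embedding of $M$ as a proper open subset of a connected smooth $n$-manifold. Take a small chart $U$ around a point of $\partial M$, and put $\Omega=U\cap M$. The unparametrized geodesics in $\Omega$ are encoded by the Thomas symbols $\Pi^a_{bc}$, the trace-free part of the Christoffel symbols. Let $\delta$ be the coordinate distance from $\partial M$. Near the chosen point, the extension is called

- *of class $C^\beta$* (or *analytic*) if $\Pi$ is the restriction of such a function on $U$, where $C^{k+\alpha}=C^{k,\alpha}$;
- *logarithmic* if $|\Pi|\le C\log(1/\delta)$;
- *sublogarithmic* if $|\Pi|=o(\log(1/\delta))$ uniformly as $\delta\to0$;
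- *of class $L^p$* if $\Pi\in L^p(\Omega)$.

Under a change of chart, $\Pi$ transforms as a tensor up to a smooth term. Hence these classes do not depend on the chart.

By Birkhoff's theorem, a spherically symmetric Einstein metric in dimension $n\ge4$ is locally either the Nariai metric or the Kottler metric

$$
g=-f\,dt^2+\frac{dr^2}{f}+r^2|d\nu|^2,\qquad f=1-\frac{2m}{r^{n-3}}-\lambda r^2 . \tag{1.1}
$$

Here $\nu\in S^{n-2}\subset\mathbb R^{n-1}$ and $\lambda=2\Lambda/[(n-1)(n-2)]$. The case $m=0$ has constant curvature. For $m\neq0$ we use the simply connected maximal analytic spacetime [11], for example that of Kruskal. It has a global Killing field $\partial_t$, and $\inf r=0$ on each of its incomplete inextendible geodesic rays.

**Theorem 1.** *Let $M$ be a maximal Kottler spacetime with $n\ge4$ and $m\ne0$.*

*(a) If $\Lambda=0$ and $n=4$, then $M$ has a logarithmic extension. No extension is sublogarithmic near any boundary point.*

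*(b) If $\Lambda\ne0$ and $n$ is even, then $M$ has an extension of class $C^{(n-3)/2}$. No extension is of class $C^\beta$, $\beta>(n-3)/2$, near any boundary point.*

*(c) In all other cases $M$ has an analytic extension.*

**Theorem 2.** *No extension of the Nariai spacetime ($n\ge4$) or of the Gödel spacetime ($n=4$) is logarithmic, or of class $L^p$ with $p>3n$, near any boundary point.*

Part (c) is an elementary computation, included to complete the list. The main content lies in the sharp thresholds (a), (b) and in Theorem 2.

The idea of extending weighted tensors that obey projectively invariant equations comes from Refs. [6,7]. There it relies on smooth tractor connections, which are not available here, and we use elliptic estimates on balls instead. The integration of curvature in Sec. IV D is in the spirit of Sbierski's work on metric inextendibility [12].

Section II studies weighted fields at a rough boundary. Section III builds the extensions of Theorem 1, and Sec. IV proves that they are optimal. Sections V and VI treat the Nariai and Gödel spacetimes. Open questions are in Sec. VII, and the analytic lemma used throughout is proved in Appendix A.

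## II. From geodesic paths to fields at the boundary

### A. Weighted fields

In the coordinates $X^a$ on $\Omega$, define $\sigma>0$ by $|\det g|=\sigma^{-2(n+1)}$. Put $\tau=\sigma^2$ and $\Upsilon=d\log\sigma$. Then

$$
\Pi^a_{bc}=\Gamma^a_{bc}+\delta^a_b\Upsilon_c+\delta^a_c\Upsilon_b . \tag{2.1}
$$

Let $D$ be the connection with coefficients $\Pi$. Its geodesics $X(\eta)$ are geodesics of $g$, with affine parameter $\int d\eta/\tau$.

Consider the fields

$$
\zeta=\tau^{-1}g^{-1},\qquad K=\tau^2g,\qquad Y=\sigma^{j+1}\omega , \tag{2.2}
$$

where $\omega$ is any Killing–Yano $j$-form. For $j=1$ this gives $k=\tau\,g(\xi,\cdot)$ for each Killing vector $\xi$. We have

$$
\tau=-\det\zeta,\qquad \xi^a=\zeta^{ab}k_b . \tag{2.3}
$$

Substitution of (2.1) gives the standard equations (cf. Ref. [13])

$$
D_a\zeta^{bc}=\delta_a^b\mu^c+\delta_a^c\mu^b,\qquad D_{(a}K_{bc)}=0,\qquad D_{(a}Y_{b)c\cdots}=0, \tag{2.4}
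$$

where $\mu^a=\zeta^{ab}\Upsilon_b=D_b\zeta^{ab}/(n+1)$.

Each equation in (2.4) has the form $\mathcal Du=\Pi*u$. Here $\mathcal D$ is a first-order operator with constant coefficients, and $*$ is a constant bilinear map. The solutions of the *flat equation* $\mathcal Du=0$ are polynomials of degree at most two.

The Ricci tensors of $g$ and $D$ are related by

$$
R_{ab}=\hat R_{ab}+(n-1)\sigma^{-1}D_aD_b\sigma,\qquad \hat R_{ab}=\partial_c\Pi^c_{ab}-\Pi^c_{ad}\Pi^d_{bc}. \tag{2.5}
$$

If $g$ is Ricci-flat, this becomes

$$
(n-1)\partial_a\partial_b\sigma=-\partial_c(\Pi^c_{ab}\sigma)+n\Pi^c_{ab}\partial_c\sigma+\Pi^c_{ad}\Pi^d_{bc}\sigma , \tag{2.6}
$$

whose flat version is $\partial_a\partial_b\sigma=0$. We call the fields (2.2) *admissible*, together with $\sigma$ when $g$ is Ricci-flat.

### B. Contact points

From now on, balls are open coordinate balls. We fix $p>3n$, put $\theta=1-n/p\in(2/3,1)$, and assume

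$$
\|\Pi\|_{L^p(B)}\le C\quad\text{for all balls }B\subset\Omega . \tag{2.7}
$$

After shrinking $U$, this holds in each class of Sec. I. In the logarithmic case it holds because $\delta\ge{\rm dist}(\cdot,\partial B)$ on $B$.

A *contact point* is a point $q\in\partial M\cap U$ together with a ball $B\subset\Omega$ such that $q\in\partial B$. Contact points exist: take the largest ball in $\Omega$ centred at a point close to $\partial M$. We may shrink $B$ and keep the contact.

After a Euclidean motion of the coordinates we write $X=(y,s)$, with $q=0$ and with the centre of $B$ on the positive $s$-axis. Let $B_\varepsilon\subset B$ be the ball of radius $\varepsilon$ and centre $(0,\varepsilon)$.

A ball is *linked to $q$ at scale $\varepsilon$* if it ends a chain of at most $L$ balls in $\Omega$ with the following properties:

- the chain starts with $B_\varepsilon$;
- all radii lie between $\varepsilon/L$ and $L\varepsilon$;
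- consecutive balls contain a common ball of radius $\varepsilon/L$.

Estimates on linked balls are meant as $\varepsilon\to0$, uniformly for fixed $L$. On a ball $B'$ of radius $\rho$ we use the scale-invariant norm

$$
|u|_{B'}=\sup_{B'}|u|+\rho^\theta\|\partial u\|_{L^p(B')},
$$

which satisfies $|uv|_{B'}\le|u|_{B'}|v|_{B'}$.

**Lemma 1.** *Let $u$ be admissible, and let $(q,B)$ be a contact point with $B$ small.*

*(a) $u\in W^{1,p}(B)$. Hence $u$ is $\theta$-Hölder continuous on $\overline B$ and has a value $u(q)$. On linked balls $B'$, $|u-u(q)|_{B'}=O(\varepsilon^\theta)$.*

*(b) If $u\not\equiv0$ on $B$, there is a nonzero homogeneous polynomial $u_N$ of some degree $N$, solving the flat equation, with $|u-u_N|_{B'}=O(\varepsilon^{N+\theta})$ on linked balls. Moreover $u(X)=u_N(X)+O(|X|^{N+\theta})$ for $X\in B$.*

*(c) Let $\Pi$ be of class $C^\beta$, with $\beta>0$ not an integer, and let $u$ be one of the fields (2.2). Then $|u-P|_{B_\varepsilon}=O(\varepsilon^{\beta+1})$ for some polynomial $P$. With $\alpha=\min(\beta,\theta)$, there is an affine $P_1$ such that $|u-P_1|_{B'}=O(\varepsilon^{1+\alpha})$ on linked balls.*

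The proof is in Appendix A.

### C. A bound on the scalar curvature

By (2.4), $\zeta^{ab}\sigma^{-1}D_aD_b\sigma=\partial_a\mu^a-n\,\mu^a\Upsilon_a$. The trace of (2.5) is therefore

$$
R=\tau\zeta^{ab}\hat R_{ab}+(n-1)\Big(\tau\,\partial_a\mu^a-\frac n2\,\mu^a\partial_a\tau\Big). \tag{2.8}
$$

Put $H=|\partial\zeta|+|\Pi|$. Since $\zeta$ is bounded on $B$, we have $|\mu|\le CH$.

Suppose that $R$ is constant. Multiply (2.8) by a bump function of unit integral supported in $B_\varepsilon$, and integrate by parts the terms containing $\partial\mu$ and $\partial\Pi$. This gives

$$
|R|\le C\,\big\langle\, \varepsilon^{-1}\tau H+|\partial\tau|H+\tau H^2\,\big\rangle_\varepsilon , \tag{2.9}
$$

where $\langle\cdot\rangle_\varepsilon$ is the average over $B_\varepsilon$.

## III. Points at infinity in Kottler spacetimes

This section proves the existence statements of Theorem 1. Along a geodesic, a dot denotes the affine derivative, and a prime denotes $r^2$ times the affine derivative. With $x=1/r$, the geodesic equations of (1.1) take the Binet form

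$$
\nu''=-|\nu'|^2\nu,\qquad (f\dot t)'=0,\qquad
x''=-\frac{f_x}{2}\Big(f\dot t^2-\frac{x'^2}{f}\Big)-xf|\nu'|^2 . \tag{3.1}
$$

In any coordinates these equations define a connection with the same unparametrized geodesics as $g$. Its trace-free part is $\Pi$, so it suffices to examine their coefficients.

### A. Vanishing cosmological constant

Apply the homography $(t,r)\mapsto(T,x)=(t/r,1/r)$ and leave the angles untouched. Then $\dot t=xT'-Tx'$, and (3.1) gives

$$
T''=-\frac{f_x}{x}\left[\frac T2\Big(f\dot t^2-\frac{x'^2}{f}\Big)+\frac{\dot t\,x'}{f}\right]-Tf|\nu'|^2 . \tag{3.2}
$$

Here $-f_x=2m(n-3)x^{n-4}$. For $n\ge5$, all coefficients in (3.1) and (3.2) are analytic across $x=0$.

For $n=4$, Eq. (3.2) reads

$$
T''=\kappa(T)\frac{x'^2}{x}+a_1x'^2+a_2T'x'+x\,a_3T'^2-Tf|\nu'|^2,\qquad \kappa(T)=m(T^3-3T), \tag{3.3}
$$

with $a_i(T,x)$ analytic at $x=0$. To remove the pole, define $V$ by $T=V+\kappa(V)\,x\log x$, that is,

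$$
t=Vr+mV(3-V^2)\log r . \tag{3.4}
$$

For $V=\pm1$ this is the leading part of the tortoise coordinate. For general $V$ it is the logarithmic drift familiar from Coulomb scattering [14].

On the set $0<x<x_0$, $6|m|(1+V^2)\,x|\log x|<1$, with $x_0$ small, we have $\partial T/\partial V>1/2$. For fixed $x$ this set is an interval in $V$, so $(V,x,\nu)$ are coordinates on an open part of the exterior region.

With $\kappa$ and its derivatives evaluated at $V$, we find

$$
\begin{aligned}
T'&=(1+\kappa_V\,x\log x)V'+\kappa\,(1+\log x)x',\\
T''&=(1+\kappa_V\,x\log x)V''+\kappa_{VV}\,x\log x\,V'^2\\
&\quad+(1+\log x)(2\kappa_VV'x'+\kappa x'')+\kappa\,\frac{x'^2}{x}.
\end{aligned} \tag{3.5}
$$

As forms in $(V',x',\nu')$, both $\dot t$ and $x''$ have bounded coefficients, and so does $xT'^2$. When (3.5) is inserted in (3.3), the two poles combine into

$$
\frac{\kappa(T)-\kappa(V)}{x}\,x'^2=O(\log x)\,x'^2 .
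$$

All other coefficients are $O(\log x)$ as well. Hence $\Pi=O(\log(1/x))$, locally uniformly in $V$.

For $n\ge5$ put $V=T$. In every dimension, attach the region $x\le0$ to $M$ by means of the coordinates $(V,x,\nu)$. The result is Hausdorff, because a sequence with $r\to\infty$ has no limit in $M$. It is an extension with boundary $\mathbb R\times S^{n-2}$.

To identify the boundary points, take a geodesic with squared norm $-e$ and energy $E=f\dot t$, on which $r\to\infty$ and $E^2>e$. Then $\dot r\to\sqrt{E^2-e}$. Hence $\nu$ converges, and

$$
V\longrightarrow \frac{E}{\sqrt{E^2-e}} . \tag{3.6}
$$

Thus $|V|>1$, $|V|=1$ and $|V|<1$ are timelike, null and spacelike infinity. Radial geodesics reach every boundary point, and the sphere of directions survives at all three kinds of infinity.

### B. Nonvanishing cosmological constant

Put $\psi=r^{-2}$ and $\Phi=\psi f=\psi-\lambda-2m\psi^{(n-1)/2}$. The last two equations in (3.1) become

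$$
t''=-\frac{\Phi_\psi}{\Phi}\psi't',\qquad
\psi''=\frac{\Phi_\psi}{2\Phi}\psi'^2+2\Phi(\Phi-\psi\Phi_\psi)t'^2-2\Phi|\nu'|^2 . \tag{3.7}
$$

Since $\Phi(0)=-\lambda\ne0$, the coefficients are analytic at $\psi=0$ when $n$ is odd. When $n$ is even, extend $\psi^{(n-1)/2}$ by zero to $\psi<0$. The coefficients are then of class $C^{(n-3)/2}$. Attaching the region $\psi\le0$ by means of $(t,\psi,\nu)$ gives the required extension.

## IV. Optimality of the Kottler boundaries

Let $M$ be a maximal Kottler spacetime with $m\ne0$. Throughout this section the extension is assumed logarithmic on $U$ if $\Lambda=0$, and Hölder continuous on $U$ if $\Lambda\ne0$.

### A. Every contact point lies at infinity

Put $z^i=\sigma r\nu^i$. The rotations $\xi^{ij}$ give the admissible fields

$$
k^{ij}=z^idz^j-z^jdz^i ,
$$

and $\partial_t$ gives an admissible field $k^0$. For any Killing vector, $\zeta(k,k)=\tau g(\xi,\xi)$. Therefore

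$$
\begin{aligned}
F&:=\tau r^2=\frac1{n-2}\sum_{i<j}\zeta(k^{ij},k^{ij}),\\
G&:=\frac{\tau}{r^{n-3}}=\frac{\tau+\zeta(k^0,k^0)-\lambda F}{2m}.
\end{aligned} \tag{4.1}
$$

Thus $\tau$, $F$ and $G$ are polynomials in the components of fields (2.2). They satisfy

$$
G^2F^{n-3}=\tau^{n-1}. \tag{4.2}
$$

**Lemma 2.** *At every contact point, $\tau(q)=0$.*

*Proof.* Start a geodesic of $D$ at $(0,s_j)$ with velocity $\partial_s$, where $s_j\downarrow0$. As long as its velocity stays within $1/4$ of $\partial_s$, and the parameter $\eta$ is small, its distance from $\partial B$ is at least $c\eta$. Its acceleration is then at most $C\log(1/\eta)$, which is integrable.

Hence the velocity bound persists on an interval $[0,\eta_0]$ independent of $j$. By the Arzelà–Ascoli theorem, a subsequence converges to a geodesic that lies in $B$ for $\eta>0$ and tends to $q\notin M$ as $\eta\to0$.

Suppose that $\tau(q)>0$. Then this inextendible ray has finite affine length $\int d\eta/\tau$. Also $r^{n-3}=\tau/G$ is bounded away from zero on it, since $G$ is bounded by Lemma 1(a). This contradicts the maximality of $M$. ∎

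**Lemma 3.** *Let $h=\sigma$ if $\Lambda=0$, and $h=\tau$ if $\Lambda\ne0$. At every contact point there is $a>0$ such that $h=as+o(\varepsilon)$ on linked balls.*

*Proof.* Let $\Lambda=0$. The leading term of $\sigma$ in Lemma 1(b) is nonzero, has zero Hessian, and vanishes at $q$. Hence it is linear.

Let $\Lambda\neq0$. Lemma 1(c) and Eq. (2.3) give a linear function $l$ with $|\tau-l|_{B'}=O(\varepsilon^{1+\alpha})$ on linked balls. They also give $\langle H^p\rangle_\varepsilon=O(1)$. If $l=0$, then $\tau=O(\varepsilon^{1+\alpha})$ on $B_\varepsilon$ and $\langle|\partial\tau|^p\rangle_\varepsilon^{1/p}=O(\varepsilon^\alpha)$. Then (2.9) forces $R=0$, contrary to $\Lambda\ne0$.

In both cases the linear term is nonzero. It is nonnegative for $s>0$, because $h>0$ on $B$. Hence it equals $as$ with $a>0$. ∎

### B. Choice of a good contact point

A Killing–Yano $j$-form of the unit sphere, multiplied by $r^{j+1}$, is a Killing–Yano form of the warped product (1.1). Applying this to $\nu^1d\nu^2\wedge d\nu^3+\text{cyclic}$, we obtain the admissible field

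$$
Y=z^1dz^2\wedge dz^3+z^2dz^3\wedge dz^1+z^3dz^1\wedge dz^2 . \tag{4.3}
$$

It does not vanish identically on any open set.

**Lemma 4.** *There is a contact point at which $Y(q)\ne0$, $K(q)\ne0$ and $F(q)>0$.*

*Proof.* Start from any contact point $q$. Let $u$ be $Y$ or $K$, with leading term $u_N$.

*Step 1: $u_N$ does not vanish identically on $s=0$.* Along a straight line with direction $v$, the flat equations say that $Y_N(v,\cdot)$ and $K_N(v,v)$ are constant. Every line with $v^s\ne0$ meets the plane $s=0$. If $u_N$ vanished on that plane, it would therefore vanish everywhere.

Choose $y_0$ and $b\in(0,1/2)$ such that $u_N$ has no zero within distance $2b$ of $(y_0,0)$.

*Step 2: sliding a ball.* Consider the balls of radius $b\varepsilon$ and centre $\varepsilon(y_0,\eta)$, and decrease $\eta$ from $1$ to $0$. For small $\varepsilon$ the first ball has its closure in $B$. As long as the balls remain in $\Omega$, they are linked to $q$, with $L$ depending only on $y_0$ and $b$.

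They cannot remain in $\Omega$ down to $\eta=0$, because Lemma 3 would make $h$ negative. Hence one of them first touches $\partial M$, at a contact point $q'$.

By Lemma 2, $h(q')=0$. By Lemma 3, $s(q')=o(\varepsilon)$. Thus $q'/\varepsilon$ lies within $2b$ of $(y_0,0)$ for small $\varepsilon$, and Lemma 1(b) gives

$$
u(q')=\varepsilon^N\big[u_N(q'/\varepsilon)+O(\varepsilon^\theta)\big]\ne0 .
$$

*Step 3: both fields at once.* Perform Step 2 with $u=Y$. Then repeat it with $u=K$, starting from the new contact point. By Lemma 1(a), the second move changes the value of $Y$ by $O(\varepsilon^\theta)$. For small $\varepsilon$ both fields are nonzero at the final point, which we rename $q$.

*Step 4: $F(q)>0$.* Direct expansion gives

$$
k^{12}\wedge k^{13}=z^1Y
$$

and its cyclic permutations. Dividing by a component of $Y$ that is nonzero at $q$, we see that $z=(z^1,z^2,z^3)$ belongs to $W^{1,p}$ near $q$ in $B$.

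Suppose that $z(q)=0$. Then $|z|=O(\varepsilon^\theta)$ on $B_\varepsilon$, and (4.3) gives

$$
\langle|Y|\rangle_\varepsilon\le C\varepsilon^\theta\langle|\partial z|^2\rangle_\varepsilon\le C\varepsilon^{1-3n/p}\longrightarrow0 .
$$

This contradicts $Y(q)\ne0$. Hence $F(q)\ge|z(q)|^2>0$. ∎

### C. Schwarzschild–de Sitter and Schwarzschild–anti-de Sitter spacetimes

Let $\Lambda\ne0$ and let $n$ be even. Suppose that $\Pi$ is of class $C^\beta$ with $\beta>(n-3)/2$. Decreasing $\beta$ slightly, we may assume that it is not an integer.

Work at the contact point of Lemma 4, on the ray $y=0$. Lemma 1(c) and Eq. (4.1) give

$$
G(0,s)=P(s)+O(s^{\beta+1})
$$

for some polynomial $P$. On the other hand, Lemma 3 and Eq. (4.2) give

$$
G(0,s)=\frac{a^{(n-1)/2}+o(1)}{F(q)^{(n-3)/2}}\;s^{(n-1)/2}. \tag{4.4}
$$

Since $(n-1)/2<\beta+1$, the polynomial $P$ is asymptotic to a nonzero multiple of $s^{(n-1)/2}$. This is impossible, because $(n-1)/2$ is not an integer. Theorem 1(b) is proved.

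### D. Four-dimensional Schwarzschild spacetime

Let $\Lambda=0$ and $n=4$, and suppose that the extension is sublogarithmic. At the contact point of Lemma 4, choose a constant coordinate vector $v$ with $K(q)(v,v)\ne0$. Define

$$
S=\sum_{i<j}k^{ij}\big({\rm Riem}(\xi^{ij},v)v\big). \tag{4.5}
$$

We estimate the integral of $S$ in two ways.

*Evaluation from the metric.* The sectional curvature is $2m/r^3$ on the planes tangent to the spheres, and $-m/r^3$ on the mixed planes. Write $g_S=r^2|d\nu|^2$. The trace of ${\rm Riem}(\cdot,v)v$ over the sphere directions is then

$$
\frac{2m}{r^3}\,\big[2g_S(v,v)-g(v,v)\big],
$$

and $S$ is $\tau r^2$ times this trace. Since $g=K/\tau^2$ and $\sum k^{ij}(v)^2=\tau^2r^2g_S(v,v)$, we obtain

$$
S=\frac{2m}{\sigma\sqrt F}\Big[\frac{2\tau}{F}\sum_{i<j}k^{ij}(v)^2-K(v,v)\Big]. \tag{4.6}
$$

The bracket tends to $-K(q)(v,v)\neq0$ at $q$. Hence, near $q$ in $B$, the function $S$ has a fixed sign and $|S|\ge c/\sigma$.

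Consider the box

$$
Q_\ell=\{|y_1|,|y_2|,|y_3|\le\ell,\ \ \ell^{1+\theta}\le s\le\ell\}.
$$

Since $\theta<1$, for small $\ell$ it lies in $B$, and $s/2\le\delta\le2\ell$ on it. Lemma 1(b) gives $\sigma\le as+C\ell^{1+\theta}\le Cs$ there. Therefore

$$
\Big|\int_{Q_\ell}S\Big|\ge c\,\ell^3\int_{\ell^{1+\theta}}^{\ell}\frac{ds}{s}=c\,\theta\,\ell^3\log(1/\ell). \tag{4.7}
$$

*Evaluation from the Thomas symbols.* In vacuum the Riemann tensor equals the projective Weyl tensor, which is the same for $g$ and $D$. It is therefore a constant linear combination of components of $\partial\Pi$ and $\Pi\otimes\Pi$.

The fields $k^{ij}$ and $\xi^{ij}=\zeta k^{ij}$ belong to $W^{1,p}(B)$. The product rule gives

$$
S=\partial_aJ^a+J_0,\qquad |J|\le C|\Pi|,\qquad J_0\in L^{p/2}(B).
$$

On $Q_\ell$ we have $|\Pi|=o(\log(1/\ell))$. The divergence theorem and Hölder's inequality yield

$$
\Big|\int_{Q_\ell}S\Big|\le o\big(\ell^3\log(1/\ell)\big)+C\ell^{4-8/p}. \tag{4.8}
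$$

Since $p>12$, this contradicts (4.7) as $\ell\to0$. The proof of Theorem 1 is complete.

## V. Nariai spacetime

The obstruction here applies to a whole class of product metrics.

**Lemma 5.** *Let $g$ be the product of two metrics, with constant scalar curvature $R\ne0$, and assume (2.7). At every contact point, $\tau(q)>0$. Moreover, if $B$ is small, the components of $g$ and of each Killing vector are bounded on $B$.*

*Proof.* Let the factors have dimensions $n_1$ and $n_2$. Their volume forms are parallel, so they are Killing–Yano forms. The corresponding admissible fields satisfy

$$
Y_1\wedge Y_2=\pm\,\sigma^{n_1+n_2+2}\,{\rm vol}_g=\pm\,\sigma\,dX^1\wedge\dots\wedge dX^n . \tag{5.1}
$$

Hence $\sigma\in W^{1,p}(B)$.

Suppose that $\sigma(q)=0$. On $B_\varepsilon$ we then have $\tau\le C\varepsilon^{2\theta}$ and $|\partial\tau|\le C\varepsilon^\theta|\partial\sigma|$. The $L^p$ averages of $H$ and $|\partial\sigma|$ are $O(\varepsilon^{-n/p})$. Thus (2.9) gives

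$$
|R|\le C\big(\varepsilon^{2\theta-1-n/p}+\varepsilon^{\theta-2n/p}+\varepsilon^{2\theta-2n/p}\big)\le C\varepsilon^{1-3n/p}\longrightarrow0,
$$

a contradiction. The bounds follow from $g=K/\tau^2$ and $\xi=\zeta k$. ∎

Up to a constant factor, the Nariai metric is

$$
g=-dt^2+\cosh^2t\,d\chi^2+(n-3)|d\nu|^2 , \tag{5.2}
$$

where $\chi$ ranges over a line or a circle. It is a product with constant $R>0$.

Suppose that an extension satisfies (2.7), and take a contact point. By Lemma 5, $g(\partial_\chi,\partial_\chi)=\cosh^2t$ is bounded on $B$. The components of $d\chi=g(\partial_\chi,\cdot)/\cosh^2t$ are also bounded. Since $B$ is convex, $\chi$ has bounded variation between any two of its points.

Hence $B$ lies in a compact subset of $M$. That subset is closed in the extension, so it contains $q$. This contradicts $q\notin M$, and proves Theorem 2 for the Nariai spacetime.

## VI. Gödel spacetime

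Up to a constant factor and a rescaling of $z$, the Gödel metric on $\mathbb R^4$ is [15]

$$
g=-(dt-\sqrt2\,A\,d\phi)^2+dr^2+A(1+A)\,d\phi^2+dz^2,\qquad A=\sinh^2r . \tag{6.1}
$$

It is the product of a three-dimensional metric with a line, and its scalar curvature is a nonzero constant. Thus Lemma 5 applies at any contact point of an extension satisfying (2.7).

The function $g(\partial_t,\partial_\phi)=\sqrt2A$ is bounded on $B$, so $r$ is bounded. The identities

$$
\begin{aligned}
dz&=g(\partial_z,\cdot),\\
A\,d\phi&=\frac{g(\partial_\phi,\cdot)+\sqrt2A\,g(\partial_t,\cdot)}{1+A},\\
dt&=\sqrt2A\,d\phi-g(\partial_t,\cdot)
\end{aligned} \tag{6.2}
$$

show that $dz$ and $dt$ have bounded components on $B$. Hence $t$ and $z$ are bounded too. Again $B$ lies in a compact subset of $M$, which is impossible. This completes the proof of Theorem 2.

## VII. Concluding remarks

We have replaced the coordinate boundary of Ref. [1] by an invariant question, and answered it for the Kottler, Nariai and Gödel spacetimes. The contributions are as follows.

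(i) Schwarzschild spacetime has a projective boundary $\mathbb R\times S^2$ that resolves the asymptotic velocity and direction of escaping geodesics. The pole found in the charts of Refs. [8,9] is reduced to a logarithm, and no extension improves on the logarithm.

(ii) With nonzero mass and cosmological constant, the exact threshold in even dimension is $C^{(n-3)/2}$. In four dimensions, continuous Thomas symbols are therefore possible, but Lipschitz ones are not.

(iii) The points at infinity assigned to the Nariai and Gödel spacetimes in Ref. [1] cannot be realized in any extension whose Thomas symbols are even logarithmically bounded.

(iv) The obstructions assume no regularity of the boundary and no asymptotic form of the metric.

The extensions of Sec. III are not compact: bound orbits, for instance, acquire no endpoint. We do not know whether the exponent $3n$ in Theorem 2 is optimal. It would also be interesting to extend Theorem 1(a) to the Kerr spacetime, which has a Killing–Yano form as well.

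## Appendix A: Proof of Lemma 1

### 1. Basic estimates

Nečas' inequality [16] states that, on the unit ball, for $1<p<\infty$ and $j\ge1$,

$$
\|w\|_{L^p}\le C\big(\|w\|_{W^{-1,p}}+\|\partial^jw\|_{W^{-j,p}}\big).
$$

Apply it to $w=\partial u$, and use the compactness of $W^{1,p}\subset L^p$. This gives

$$
\inf_{\deg P\le j}\|u-P\|_{W^{1,p}}\le C\|\partial^{j+1}u\|_{W^{-j,p}} . \tag{A1}
$$

For a ball $B'$ of radius $\rho$, write $d_j(u,B')=\inf_{\deg P\le j}|u-P|_{B'}$. At first we assume $\overline{B'}\subset\Omega$.

Let $u$ be one of the fields (2.2). The flat equation has no homogeneous cubic solution. Hence the linear map sending the third derivatives of $u$ to the second derivatives of $\mathcal Du$ is injective. It follows that $\partial^3u$ is a constant linear combination of second derivatives of $\Pi\otimes u$.

Rescaling (A1) and using Morrey's inequality, we obtain, for $j\ge2$ and any polynomial $Q$ of degree less than $j$,

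$$
d_j(u,B')\le C\rho^\theta\|\Pi\otimes u-Q\|_{L^p(B')} . \tag{A2}
$$

With $Q=0$, assumption (2.7) gives

$$
d_2(u,B')\le C\rho^\theta|u|_{B'} . \tag{A3}
$$

Estimate (A3) also holds for $\sigma$ in the Ricci-flat case. Indeed, after rescaling to the unit ball, the Thomas symbols have $L^p$ norm $O(\rho^\theta)$. Since $L^{p/2}\subset W^{-1,p}$ for $p>n$, the right side of (2.6) has $W^{-1,p}$ norm at most $C\rho^\theta|\sigma|_{B'}$. Now apply (A1) with $j=1$.

Let $B''\subset B'$ have radius at least a fixed fraction of $\rho$. All norms on quadratic polynomials are equivalent, so every $w$ satisfies

$$
|w|_{B'}\le C\big(|w|_{B''}+d_2(w,B')\big). \tag{A4}
$$

For small $\rho$, the last term can be absorbed by means of (A3). Thus

$$
|u|_{B'}\le C|u|_{B''}. \tag{A5}
$$

Now exhaust any small ball in $\Omega$ by concentric balls, keeping $B''$ fixed. By (A5), $u$ belongs to $W^{1,p}$ on the whole ball. Consequently (A2)–(A5) hold on all small balls in $\Omega$, including those that touch $\partial M$.

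### 2. Expansion at the contact point

We use Campanato's summation argument [17] in the following form:

*If $d_j(u,B_\varepsilon)=O(\varepsilon^\gamma)$, with $\gamma>0$ not an integer, then $|u-P|_{B_\varepsilon}=O(\varepsilon^\gamma)$ for a polynomial $P$ of degree less than $\gamma$.*

To see this, let $P_i$ be a best approximation on $B_{2^{-i}}$. The coefficients of degree $l$ in $P_{i+1}-P_i$ are $O(2^{-i(\gamma-l)})$. For $l<\gamma$, the coefficients of $P_i$ therefore converge at this rate, and their limits define $P$. For $l>\gamma$ they are $O(2^{i(l-\gamma)})$, and contribute $O(2^{-i\gamma})$ on $B_{2^{-i}}$.

*The leading term.* The argument is of the type used by Hartman and Wintner [18]. Suppose that $|u|_{B_\varepsilon}=O(\varepsilon^N)$, which is true for $N=0$. By (A3) and the summation argument,

$$
|u-P|_{B_\varepsilon}=O(\varepsilon^{N+\theta}),
$$

where $P$ is homogeneous of degree $N$. If $P\neq0$, put $u_N=P$.

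If $P=0$, a second application approximates $u$ by a polynomial up to $O(\varepsilon^{N+2\theta})$. This polynomial has no terms of degree $\le N$. Since $1<2\theta<2$, we get $|u|_{B_\varepsilon}=O(\varepsilon^{N+1})$, and we repeat the argument with $N+1$.

The process stops when $u\not\equiv0$, because (A5) gives $|u|_{B_\varepsilon}\ge c\,\varepsilon^{N_0}$ for some $N_0$. The rescaled fields $\varepsilon^{-N}u(\varepsilon X)$ converge to $u_N$ in $W^{1,p}$, while the rescaled Thomas symbols tend to zero in $L^p$. Hence $u_N$ solves the flat equation. In particular $N\le2$.

*Hölder coefficients.* Let $\Pi$ be of class $C^\beta$. Suppose that $u$ equals a polynomial up to $O(\varepsilon^\gamma)$ on $B_\varepsilon$, with $\gamma$ not an integer. This is true for $\gamma=\theta$.

Then $\Pi\otimes u$ equals a polynomial up to $O(\varepsilon^{\min(\gamma,\beta)})$. By (A2), with $j$ large, and the summation argument, we may replace $\gamma$ by $\min(\gamma,\beta)+1$. Finitely many steps reach $\beta+1$, which proves the first assertion of (c). The first step alone gives an affine $P_1$ with $|u-P_1|_{B_\varepsilon}=O(\varepsilon^{1+\alpha})$.

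### 3. Linked balls

Let $B^1,\dots,B^l=B'$ be a chain starting with $B_\varepsilon$. Repeated use of (A4) gives, for every quadratic polynomial $P$,

$$
|u-P|_{B'}\le C\Big(|u-P|_{B_\varepsilon}+\sum_i d_2(u,B^i)\Big). \tag{A6}
$$

If $|u|_{B_\varepsilon}=O(\varepsilon^N)$, then (A5) propagates this bound along the chain, and (A3) gives $d_2(u,B^i)=O(\varepsilon^{N+\theta})$. Taking $P=u(q)$ with $N=0$, and then $P=u_N$, proves the statements on linked balls in (a) and (b).

In the Hölder case, part (a) gives $\Pi\otimes u-\Pi(q)\otimes u(q)=O(\varepsilon^\alpha)$ on the chain. By (A2), $d_2(u,B^i)=O(\varepsilon^{1+\alpha})$. Taking $P=P_1$ in (A6) completes (c).

Finally, let $X\in B$ be close to $q$, and put $\varepsilon=2|X|$. Shrink $B$ about $X$ to a ball of radius $\varepsilon$. This ball lies in $B$ and contains $X$. Its centre is within $\varepsilon/2$ of the centre of $B_\varepsilon$, so it is linked to $q$. This gives the pointwise estimate in (b). ∎
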